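\documentclass[pra,onecolumn,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\Ti}{Ti}

\begin{document}

\title{Arbitrarily many reentrant localization transitions in a dimerized non-Hermitian quasicrystal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lattice dimerization can drive a quasicrystal out of its localized phase and back again. Such reentrances have been found numerically or proved a few at a time. In this work, we prove that their number is unbounded in the Aubry-Andr\'e-Harper (AAH) model with a staggered potential and an imaginary phase shift $\gamma$. Let the quasiperiodic amplitude be $0<V<2$ in units of the hopping, and set $\gamma_c=\ln(2/V)$ and $\gamma_*=\gamma_c-\frac2\pi\int_0^{V/2}x^{-1}\arctan x\,dx$. If $\gamma_*<\gamma<\gamma_c$, then for every sufficiently small irrational frequency $\alpha$ the chain passes from the localized phase to a mobility edge phase and back at least ${\rm const}/\alpha$ times as the staggering grows. Above $\gamma_c$ there is no reentrance, and below $\gamma_*$ all such transitions merge into one point as $\alpha\to0$. The range includes the Hermitian chain when $1.34\le V<2$. The reentrances are enforced by a $\mathbb Z_2$ index, defined at every irrational frequency, which separates localized phases that spectral winding numbers do not distinguish.
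\end{abstract}

\maketitle

\section{Introduction}\label{sec:Int}

Gain and loss give lattice systems spectral and topological properties that have no Hermitian counterpart (see Refs.~\cite{Rev1,Rev2} for reviews). In a non-Hermitian quasicrystal, they can also control localization. The basic example is the AAH model with an imaginary phase shift $\gamma$. At a single value $\gamma_c$ its spectrum becomes complex, its states localize and a winding number jumps~\cite{Longhi,LZC}.

Lattice dimerization changes this picture. Reentrant localization was found numerically in Hermitian chains with dimerized hopping~\cite{Roy} or a staggered potential~\cite{Padhan}, and was studied with commensurate approximants~\cite{Goncalves}. Han and Zhou~\cite{HZ} added a staggered potential to the non-Hermitian AAH model. Their simulations showed mobility edges and two returns from the localized phase to the mobility edge phase. Analytical results are recent. Chang \emph{et al.}~\cite{Chang} expressed the Lyapunov exponent of two-site chains through the exponents of a dual chain. They traced reentrance to the motion of the central gap edge and located the transitions numerically. Yildiz and Tanatar~\cite{YT} proved one reentrance in a chain of weakly coupled dimers. Wang \emph{et al.}~\cite{Wang} certified three alternations for a fixed fraction of the spectrum in a chain with nine sites per cell. These works leave open how many reentrances a dimerized quasicrystal can have, and whether anything forces them to occur.

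In this work, we show for the model of Ref.~\cite{HZ} that the number of reentrances is unbounded and that a topological index forces them. In Sec.~\ref{sec:The}, we define the phases and collect the tools. In Sec.~\ref{sec:Mod}, we present the model and its dual. In Sec.~\ref{sec:Res}, we construct the index, prove that the number of reentrances grows at least as the inverse frequency, and determine the range of $\gamma$ in which this cascade appears. In Sec.~\ref{sec:Sum}, we compare with earlier work and list what remains open.

\section{Theory}\label{sec:The}

We consider infinite chains
\begin{equation}
(H\psi)_n=\psi_{n+1}+\psi_{n-1}+V_n\psi_n=E\psi_n ,
\end{equation}
where $V_n$ depends analytically on a phase $\theta+i\gamma$ and is real at $\gamma=0$. Let $\Sigma$ be the spectrum at $\gamma=0$. Let $\lambda(E,\gamma)$ be the Lyapunov exponent per site, averaged over $\theta$. We classify the phases by $\lambda$, as is customary~\cite{LZC,YT}. The chain is \emph{extended} if $\lambda(\cdot,\gamma)$ vanishes on all of $\Sigma$. It is \emph{localized} if $\lambda(E,\gamma)>0$ for every complex $E$. It is \emph{critical}, in the terminology of Ref.~\cite{HZ}, if $\lambda(\cdot,\gamma)$ vanishes on part of $\Sigma$ and is positive on another part.

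A \emph{cocycle} is an analytic, $2\pi$-periodic, invertible matrix function $A(k)$ iterated along $k\mapsto k+h$, with $h/2\pi$ irrational. We write $A_n(k)=A(k+(n-1)h)\cdots A(k)$, and denote its Lyapunov exponents by $L_1\ge L_2\ge\cdots$. It is \emph{dominated} if it has a continuous invariant line that expands uniformly faster than an invariant complement. A strictly invariant cone around a line implies domination. Domination survives small perturbations, under which the line moves continuously. We write $\rho$ for the spectral radius and use three known facts.

(F1) The $L_j$ are jointly continuous in $(h,A)$ at irrational $h/2\pi$. Along rational approximants with denominator $q$, one has $q^{-1}\ln\rho(\wedge^jA_q(k))\le L_1+\dots+L_j+o(1)$ uniformly in $k$ (Theorem 1.5 and Lemma 5.1 of Ref.~\cite{AJS}).

(F2) The top exponent $L_1(y)$ of $A(\cdot+iy)$ is convex and piecewise affine in $y$. Where $L_1>L_2$, it is affine near $y$ if and only if $A(\cdot+iy)$ is dominated. Its slope is then an integer, and an even integer if $A$ has period $\pi$ (Ref.~\cite{Avila} and Sec.~1.2 of Ref.~\cite{AJS}).

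(F3) An energy lies outside the spectrum of $H$ if and only if the $2\times2$ transfer cocycle is dominated. This also holds for complex potentials~\cite{Johnson,GJYZ}. The Thouless formula $\lambda(E,0)=\int\ln|E-E'|\,d\mathcal N(E')$ holds~\cite{AS}, where the density of states $d\mathcal N$ has support $\Sigma$. In particular, $\lambda(E,0)$ is concave on each gap of $\Sigma$.

We also need two standard lemmas on slowly varying products. Both are uniform in parameters that range over a compact set.

\begin{lemma}\label{lem:slow}
Let $M(k)$ be smooth and invertible, $k_j=k_0+jh$, and $M_j=M(k_j)+O(h)$.

(a) If $nh$ is bounded, then for each $\epsilon>0$ and small $h$,
\[
\|M_{n-1}\cdots M_0\|\le\exp\Big\{\frac1h\Big[\int_{k_0}^{k_n}\ln\rho(M(k))\,dk+\epsilon\Big]\Big\}.
\]

(b) Suppose that $M(k)$ has a simple eigenvalue $\zeta(k)$ of strictly largest modulus. A vector within an angle $O(h)$ of its eigenvector remains so, and grows by the factor $\exp[h^{-1}\int_{k_0}^{k_n}\ln|\zeta|\,dk+O(1+nh)]$.
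\end{lemma}

\begin{proof}
(a) Cauchy's formula on the circle $|z|=e^{\epsilon'}\rho(M)$ gives $\|M^m\|\le C_{\epsilon'}(e^{\epsilon'}\rho(M))^m$. Fix $m$ with $C_{\epsilon'}\le e^{m\epsilon'}$ and cut the product into blocks of $m$ factors. Each block is $M(k_j)^m+O(h)$, and the resulting Riemann sum gives the bound.

(b) Choose $\vartheta<1$ and $m$ such that $|M^mv|\le(\vartheta|\zeta|)^m|v|$ on the invariant complement of the eigenvector. On that complement use the norm $\sum_{i<m}(\vartheta|\zeta|)^{-i}|M^iv|$, which is Lipschitz in $k$. The ratio $r_j$ of the complementary component to the leading one obeys $r_{j+1}\le\vartheta r_j+O(h)$. The leading component is then multiplied by $\zeta(k_j)[1+O(h)]$ at each step.
\end{proof}

The second lemma is Neishtadt's averaging argument~\cite{Neishtadt}, adapted to difference equations.

\begin{lemma}\label{lem:nf}
Let all functions below be bounded and holomorphic for $k$ in a fixed disk or strip.

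(a) Let $A=A^0_1\oplus A^0_2+O(h)$, where the spectra of the two blocks stay a fixed distance apart. On a smaller fixed domain there is a holomorphic $P=1+O(h)$ such that
\[
P(k+h)^{-1}A(k)P(k)=A_1\oplus A_2+O(e^{-c/h}),\qquad A_i=A_i^0+O(h).
\]
The construction preserves reality, periodicity, holomorphic dependence on parameters, and constant symmetries that preserve or exchange the blocks.

(b) For a scalar function $g$ on a disk, there is a bounded holomorphic $F$ on a smaller disk with $F(k+h)-F(k)=hg(k)+O(e^{-c/h})$. It is real on the real axis if $g$ is.
\end{lemma}

\begin{proof}
(a) Write $A=D+R$ with $D$ block diagonal and $R$ off diagonal. The equation $DX-XD=-R$ has a unique off-diagonal solution, and $\|X\|\le C\|R\|$. With $X_+=X(k+h)$,
\[
(1+X_+)^{-1}(D+R)(1+X)=D+(1+X_+)^{-1}[(X-X_+)D+RX].
\]
Shrink the domain by $C_0h$. By Cauchy's estimate, the last term is at most $C(C_0^{-1}+\|R\|)\|R\|$, which is below $\|R\|/2$ for large $C_0$ and small $h$. Add its diagonal part to $D$ and repeat. A number of order $1/h$ of such steps is allowed, and the total change of $D$ is $O(h)$. Uniqueness of $X$ gives the last assertion.

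(b) A primitive of $g$ solves the equation with remainder $hg_1$, where $g_1=g-h^{-1}\int_k^{k+h}g$. On a disk smaller by $3h$ we have $\|g_1\|\le\|g\|/2$. Iterate and sum the primitives.
\end{proof}

\section{Model}\label{sec:Mod}

We study the model called M3 in Ref.~\cite{HZ},
\begin{equation}
V_n=V\cos(hn+\theta+i\gamma)+(-1)^n\Delta,\qquad h=2\pi\alpha ,
\end{equation}
with irrational $\alpha$, $0<V<2$ and $\Delta,\gamma\ge0$. We set $\gamma_c=\ln(2/V)$. The spectrum $\Sigma=\Sigma(\Delta)$ does not depend on $\theta$ and is $1$-Lipschitz in $\Delta$ in the Hausdorff distance. Multiplying $\psi_n$ by $(-1)^n$ and translating by one site shows that $\Sigma=-\Sigma$. Hence the upper edge of the central gap,
\[
E_*(\Delta)={\rm dist}(0,\Sigma),
\]
belongs to $\Sigma$ and is continuous in $\Delta$.

Insert $\psi_n=\sum_m u_{m,s}\,e^{ikn+im(hn+\theta+i\gamma)}$, where $s$ is the parity of $n$. The two-component amplitudes obey the Aubry dual equation
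\begin{equation}
\tfrac V2(u_{m+1}+u_{m-1})+\mathcal H(k+mh)u_m=Eu_m,\qquad \mathcal H(k)=\Delta\sigma_z+2\cos k\,\sigma_x .
\end{equation}
The eigenvalues of $\mathcal H$ are $\pm\omega(k)$, with $\omega=\sqrt{\Delta^2+4\cos^2k}$. The dual cocycle is the symplectic $4\times4$ matrix
\begin{equation}
A(k;E)=\begin{pmatrix}\frac2V[E-\mathcal H(k)]&-1\\1&0\end{pmatrix}.
\end{equation}
Its eigenvalues satisfy $\zeta+\zeta^{-1}=2(E\pm\omega)/V$. Its Lyapunov exponents are $\pm\kappa_1$ and $\pm\kappa_2$, with $\kappa_1\ge\kappa_2\ge0$, and they do not depend on $\gamma$. With the real matrices $Z=\sigma_z\oplus\sigma_z$ and $Y=i\sigma_y\oplus(-i\sigma_y)$,
\begin{equation}\label{eq:sym}
A(k+\pi;E)=ZA(k;E)Z,\qquad A(k;-E)=-YA(k;E)Y^{-1}.
\end{equation}

The next formula is not new. It is the two-site version of the multiplicative Jensen formula~\cite{GJYZ}, and for real $E$ it is the growth law of Ref.~\cite{Chang}. We include a short proof that covers complex $E$.

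\begin{proposition}\label{prop:J}
For all complex $E$ and real $\gamma$,
\begin{equation}\label{eq:J}
\lambda(E,\gamma)=\tfrac12\big[\max(|\gamma|,\kappa_1)+\max(|\gamma|,\kappa_2)\big]-\gamma_c .
\end{equation}
\end{proposition}

\begin{proof}
First let $\alpha$ be rational with odd denominator $q$, and let $\mathcal T$ be the real-space transfer matrix over $2q$ sites. The Bloch matrix for $\psi_{n+2q}=e^{2iqk}\psi_n$ is similar to the dual Hamiltonian on a ring with $u_{m+q}=\xi u_m$, where $\xi=e^{-iq(\theta+i\gamma)}$. A block tridiagonal ring with $n$ blocks of size $d$, scalar hopping $t$, twist $\xi$ and transfer matrix $M$ satisfies $|\det(E-H)|=|t|^{nd}|\xi|^{-d}|\det(M-\xi)|$~\cite{Molinari}. Applying this on both sides gives
\[
|\det(\mathcal T-e^{2iqk})|=(V/2)^{2q}|\xi|^{-2}|\det(A_q(k)-\xi)| .
\]
Take logarithms and average over $k$ and $\theta$. Use Jensen's formula in $k$ on the left and in $\theta$ on the right. The result is the $k$ average of Eq.~(\ref{eq:J}), with $\kappa_i$ replaced by the Floquet exponents $\kappa_i^{(q)}(k)$ of $A_q(k)$.

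An irrational $\alpha$ has infinitely many convergents with odd $q$. By (F1), $\kappa_1^{(q)}$ and $\kappa_1^{(q)}+\kappa_2^{(q)}$ converge in the mean and exceed their limits by at most $o(1)$. They therefore converge in $L^1(dk)$. The left side converges by (F1) as well.
\end{proof}

Equation~(\ref{eq:J}) gives $\kappa_1+\kappa_2=2\lambda(E,0)+2\gamma_c$, so $\kappa_1\ge\gamma_c$. By (F2) and (F3), $E\in\Sigma$ exactly when $\lambda(E,0)\kappa_2=0$. Thus, for $E\in\Sigma$ and $0\le\gamma\le\gamma_c$,
\begin{equation}\label{eq:onS}
\kappa_2=\max(0,2\gamma_c-\kappa_1)\le\gamma_c,\qquad
\lambda(E,\gamma)=\tfrac12\max(0,\gamma+\kappa_1-2\gamma_c).
\end{equation}
Off $\Sigma$ we have $\lambda(E,\gamma)\ge\lambda(E,0)>0$. For $\gamma>\gamma_c$ we have $\lambda\ge\gamma-\gamma_c>0$ everywhere. The phase diagram is therefore fixed by two continuous functions,
\begin{equation}
\gamma_{\rm ext}(\Delta)=2\gamma_c-\max_\Sigma\kappa_1,\qquad
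\gamma_{\rm loc}(\Delta)=2\gamma_c-\min_\Sigma\kappa_1\le\gamma_c .
\end{equation}
The chain is extended for $\gamma\le\gamma_{\rm ext}$, critical for $\gamma_{\rm ext}<\gamma\le\gamma_{\rm loc}$, and localized for $\gamma>\gamma_{\rm loc}$.

For $\gamma_{\rm ext}<\gamma<\gamma_{\rm loc}$, both kinds of energy occur in the spectrum of the non-Hermitian chain itself. The energies of $\Sigma$ with $\kappa_1<2\gamma_c-\gamma$ have positive weight under $d\mathcal N$. They have $\lambda=0$ and remain in the spectrum by (F3). Now let $\gamma>0$. An energy of $\Sigma$ with $\lambda>0$ has $\kappa_2<\gamma$, whereas $\kappa_2\to\infty$ as ${\rm Im}E\to\infty$. So $\kappa_2=\gamma$ at some nonreal $E$. There $\lambda$ is positive and has a kink in $\gamma$, and $E$ is in the spectrum by (F2) and (F3).

\section{Results}\label{sec:Res}

We construct the index in Subsec.~\ref{sub:A} and state the main theorem in Subsec.~\ref{sub:B}. Its proof occupies Subsecs.~\ref{sub:C} and \ref{sub:D}. In Subsec.~\ref{sub:E}, we treat phase shifts below the threshold.

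\subsection{A $\mathbb Z_2$ index of the localized phase}\label{sub:A}

Suppose that $E$ is real and the dual cocycle is dominated. Its leading line is unique and hence real. Choose a continuous real unit vector $e(k)$, $k\in\mathbb R$, that spans it. Then $A(k)e(k)=z(k)e(k+h)$ with $z$ real, continuous and nowhere zero. We define
\begin{equation}
\nu(E,\Delta)={\rm sgn}\,z=\pm1,\qquad \nu_*(\Delta)=\nu(E_*(\Delta),\Delta).
\end{equation}
The sign does not depend on the choice of $e$, or on a real continuous change of frame.

\begin{theorem}\label{thm:index}
Let $\alpha$ be any irrational number.

(a) The index $\nu$ is defined and locally constant on the set of real $(E,\Delta)$ with $\kappa_1>\kappa_2$. It is odd in $E$.

(b) The index $\nu_*$ is defined wherever $\gamma_{\rm loc}(\Delta)<\gamma_c$. If $\nu_*(\Delta')\ne\nu_*(\Delta'')$, then $\gamma_{\rm loc}=\gamma_c$ at some point between $\Delta'$ and $\Delta''$.
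\end{theorem}

\begin{proof}
(a) The top exponent $L_1(y)$ of $A(\cdot+iy)$ is even, convex and at most $|y|+C$. Its slope for $y>0$ thus lies in $[0,1]$. If $\kappa_1>\kappa_2$, then (F1) and (F2) show that $A(\cdot+iy)$ is dominated for small $y>0$. Let $Q(k)=\diag(1,e^{ik},1,e^{ik})$. By Eq.~(\ref{eq:sym}), the equivalent cocycle $Q(k+h)^{-1}A(k)Q(k)$ has period $\pi$. The slope is therefore even, and so it is zero. Hence $L_1$ is constant near $y=0$, and $A$ is dominated by (F2). Stability of the leading line makes $\nu$ locally constant. The second relation in Eq.~(\ref{eq:sym}) makes it odd.

(b) By Eq.~(\ref{eq:onS}), a point of $\Sigma$ has $\kappa_1=\kappa_2$ exactly when $\kappa_1=\gamma_c$. So $\gamma_{\rm loc}<\gamma_c$ implies $\kappa_1>\kappa_2$ at $E_*$. If this held throughout $[\Delta',\Delta'']$, then $\nu_*$ would be constant there, by (a) and the continuity of $E_*$.
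\end{proof}

Two localized phases with opposite $\nu_*$ are thus separated by a point at which extended states survive for every $\gamma<\gamma_c$. The winding numbers of Ref.~\cite{HZ}, which measure $\partial_\gamma\lambda$~\cite{LZC,WWYZ}, took the same values in all the localized regions found there. Since $\nu$ is odd, $\kappa_1=\kappa_2$ at $E=0$. Every closing of the central gap therefore has $\gamma_{\rm loc}=\gamma_c$. This fits the numerical observation of Ref.~\cite{Padhan} that the Hermitian chain localizes exactly at $V=2$ for certain $\Delta$.

\subsection{Arbitrarily many reentrant transitions}\label{sub:B}

Define
\begin{equation}
p(k)=\arcsinh\frac{2\cos k}{V},\qquad G=\int_0^\pi|p(k)|\,dk,\qquad \gamma_*=2\gamma_c-\frac G\pi .
\end{equation}
Let $\Ti_2(x)=\int_0^x t^{-1}\arctan t\,dt$. Differentiation with respect to $2/V$ gives $G=2\Ti_2(2/V)$. The identity $\Ti_2(x)-\Ti_2(1/x)=\frac\pi2\ln x$ then yields
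\begin{equation}\label{eq:gstar}
\gamma_*=\ln\frac2V-\frac2\pi\Ti_2\Big(\frac V2\Big)<\gamma_c .
\end{equation}

\begin{theorem}\label{thm:main}
Let $0<V<2$, $\gamma\ge0$ and $\gamma_*<\gamma<\gamma_c$. There are $c_*,\alpha_0>0$, depending only on $V$ and $\gamma$, with the following property. For every irrational $0<\alpha<\alpha_0$, there are $K\ge c_*/\alpha$ triples
\[
0<\Delta_1^-<\Delta_1^c<\Delta_1^+<\Delta_2^-<\dots<\Delta_K^-<\Delta_K^c<\Delta_K^+<V
\]
such that the chain is localized near each $\Delta_j^\pm$ and critical near each $\Delta_j^c$. Moreover, $\nu_*(\Delta_j^\pm)=\pm1$ and $\gamma_{\rm loc}(\Delta_j^c)=\gamma_c$.
\end{theorem}

The same triples then work for every larger phase shift below $\gamma_c$. The alternating series $\Ti_2(x)=x-x^3/9+x^5/25-\cdots$ gives the range $0.383<\gamma<0.693$ at $V=1$. This contains the point $(V,\gamma)=(1,0.5)$ examined in Ref.~\cite{HZ}. The series also gives $\gamma_*<0$ for $1.34\le V<2$, so the theorem covers those Hermitian chains.

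The mechanism is as follows. For small $\alpha$ and $\Delta$ slightly below $V$, each of the two bands forms a shallow well with levels near $E=0$. The two ladders of levels move in opposite directions as $\Delta$ varies. Away from their crossings, all states are localized. At a crossing through $E=0$, the lowest positive level changes its band, and $\nu_*$ changes sign. Fedotov and Klopp showed that resonances between such wells can change the spectral type of continuous self-adjoint operators in a given energy window~\cite{FK1,FK2}. Here the whole spectrum must be controlled, and Theorem~\ref{thm:index} lets us avoid computing anything at the resonances.

\subsection{Reduction to two channels}\label{sub:C}

In the dual chain, the wells lie at $k\in\pi/2+\pi\mathbb Z$ and the barrier tops at $k\in\pi\mathbb Z$. We compute the transfer matrix from one barrier top to the next, in the spirit of the semiclassical theory of Harper's equation~\cite{HS}. In this subsection, $c$ and $C$ are positive constants that depend only on $V$. We put $I=[V-\eta/2,V-\eta/4]$.

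\begin{lemma}\label{lem:ret}
There is $c_1>0$, depending only on $V$, such that the following holds for each $\epsilon>0$, all sufficiently small $\eta$, and then all sufficiently small $h$. Let $E$ and $\Delta$ be real, with $|E|\le2\eta$ and $|\Delta-V|\le\eta$. Near $\pi\mathbb Z$ there is a real continuous frame, bounded together with its inverse, with these properties.

(i) One step of the dual cocycle is $\diag(\mu_+,\mu'_+,-\mu_-,-\mu'_-)+O(e^{-c_1/h})$, with $\mu_\pm>1$.

(ii) The product from any $k\in[0,h)+\pi n$ to the point of its orbit in $[0,h)+\pi(n+1)$ equals
\begin{equation}\label{eq:ret}
e^{G/h}\Big[\diag\big(g_+f(E,\Delta),\,0,\,g_-f(-E,\Delta),\,0\big)+O(e^{-c_1/h})\Big].
\end{equation}
Here $c\le|g_\pm|\le C$, and $f$ does not depend on $k$ or $n$.

(iii) One has $f=b\sin\phi$ with a smooth real function $\phi(E,\Delta)$, and
\begin{equation}\label{eq:phi}
e^{-\epsilon/h}\le|b|\le e^{\epsilon/h},\qquad c\le-\partial_E\phi\le e^{\epsilon/h},\qquad c\le-\partial_\Delta\phi\le e^{\epsilon/h}.
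\end{equation}

(iv) For $\Delta\in I$, one has $-\partial_\Delta\phi(0,\Delta)\ge c_\eta/h$, with $c_\eta>0$ independent of $h$.
\end{lemma}

\begin{proof}
\emph{Step 1: decoupling.} Set
\[
T(t)=\begin{pmatrix}2t&-1\\1&0\end{pmatrix},\qquad t_\pm(k)=\frac{\omega(k)\pm E}{V}.
\]
Let $R(k)$ be the analytic rotation with $R^{-1}\mathcal HR=\omega\sigma_z$ and $R(\pi/2)=1$. In the frame $R\oplus R$, after reordering, $A$ becomes $T(t_+)\oplus T(-t_-)+O(h)$. Since $\sigma_zT(-t)\sigma_z=-T(t)$, one sign change turns this into $T(t_+)\oplus[-T(t_-)]+O(h)$.

At $(E,\Delta)=(0,V)$ we have $t_\pm=\cosh p$. The two blocks then have eigenvalues $e^{\pm p}$ and $-e^{\pm p}$, which are separated. Lemma~\ref{lem:nf}(a) applies on a fixed strip in $k$ and a fixed complex neighborhood of $(0,V)$. It gives the form
\begin{equation}\label{eq:B}
B(k;E)\oplus[-B(k;-E)]+O(e^{-c_0/h}),\qquad B=T(t_+)+O(h).
\end{equation}
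Here we used Eq.~(\ref{eq:sym}). In the new frame $Y$ exchanges the blocks, which relates them as written. The matrix $Z$ acts on them by opposite signs, so $B$ has period $\pi$. By Cauchy's estimate, the $O(h)$ bound also holds for $\partial_E$ and $\partial_\Delta$.

On a fixed disk around $k=0$, the matrix $T(t_+)$ is hyperbolic. We diagonalize it and apply Lemma~\ref{lem:nf}(a) again. After decreasing $c_0$,
\begin{equation}\label{eq:D}
P(k+h)^{-1}B(k)P(k)=\diag(\mu,\mu')+O(e^{-c_0/h}),\qquad |\mu'/\mu|\le e^{-c},
\end{equation}
with $\mu>1$ for real $k$. We use the frame $P(\cdot;E)\oplus P(\cdot;-E)$ and its translates by $\pi\mathbb Z$. This proves (i).

\emph{Step 2: size of the products.} Below, $\epsilon'$ is a positive number that can be made as small as we wish by decreasing $\eta$ and then $h$. Since $p$ is real analytic, ${\rm Re}\,p(k+iy)=p(k)+O(y^2)$. Consider a product of consecutive factors $B$ along ${\rm Im}\,k=y$, over a range of length at most $2\pi$. By Lemma~\ref{lem:slow}(a), it and its inverse are bounded by
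\begin{equation}\label{eq:apr}
\exp\Big\{\frac1h\Big[\int|p|\,dk+Cy^2+\epsilon'\Big]\Big\},
\end{equation}
where the integral runs over the real parts. The same bound holds for the full $4\times4$ matrices. By telescoping, the remainder in Eq.~(\ref{eq:B}) changes a real product over one period by $O(e^{(G-c)/h})$.

Let $N=\lfloor\pi/h\rfloor$, $\tau=Nh-\pi$, and
\[
M(k)=P(k+\tau)^{-1}B_N(k)P(k),\qquad m(k)=M_{11}(k).
\]
For $k\in[0,h]$, the first and the last $c/h$ factors of $B_N$ lie in the disk where Eq.~(\ref{eq:D}) holds. The first group suppresses the second column of $M$ by a factor $e^{-c/h}$ relative to Eq.~(\ref{eq:apr}). The last group does the same for the second row. Thus $M=\diag(m,0)+O(e^{(G-c)/h})$.

\emph{Step 3: independence of $k$.} Periodicity gives $B_N(k+h)B(k)=B(k+\tau)B_N(k)$. With Eq.~(\ref{eq:D}), this implies
\[
m(k+h)\mu(k)=\mu(k+\tau)m(k)+O\big(e^{-c_0/h}(\|M(k)\|+\|M(k+h)\|)\big).
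\]
Take $F$ from Lemma~\ref{lem:nf}(b) with $g=\ln\mu$, decreasing $c_0$ if needed. Put
\[
\tilde m(k)=m(k)\,e^{-[F(k+\tau)-F(k)]/h}.
\]
The exponent is bounded because $|\tau|<h$. For $|{\rm Re}\,k|\le2h$ and $|{\rm Im}\,k|\le y_0$, we obtain
\[
|\tilde m(k)|\le\Lambda,\qquad|\tilde m(k+h)-\tilde m(k)|\le Ce^{-c_0/h}\Lambda,\qquad\Lambda=e^{(G+Cy_0^2+\epsilon')/h}.
\]
For $k\in[0,h]$, integrate around the rectangle $|{\rm Re}\,w-k|\le h/2$, $|{\rm Im}\,w|\le y_0$:
\[
\tilde m'(k)=\frac1{2\pi i}\oint\frac{(\pi/h)^2\,\tilde m(w)}{\sin^2[\pi(w-k)/h]}\,dw .
\]
The vertical sides cancel up to the periodicity defect. On the horizontal sides the kernel is $O(h^{-2}e^{-2\pi y_0/h})$. Fix $y_0$ so small that $Cy_0^2\le\frac12\min(c_0,2\pi y_0)$. Then $\tilde m'=O(e^{(G-c)/h})$. Hence $m(k)$ equals $m(0)$ times a factor bounded above and below, up to $O(e^{(G-c)/h})$.

The passage in (ii) takes $N$ or $N+1$ steps, and an extra step has the form (i). This proves (ii) with $f=e^{-G/h}m(0)$.

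\emph{Step 4: the phase.} Let $B_j=B(jh)$ in this step, and $n=\lfloor N/2\rfloor$. Let $U_0$ be the first column of $P(0)$ and $W_N$ the second column of $P(\tau)$. Propagate both to the well center by $U_{j+1}=B_jU_j$ and $W_j=B_j^{-1}W_{j+1}$. Since $\det B_j=1+O(h)$, products of these determinants lie in $[c,C]$. Therefore $m(0)$ equals the wedge product $U_n\wedge W_n$ up to a factor bounded above and below. We define $\phi=\arg U_n-\arg W_n$, continuously in $(E,\Delta)$.

Fix a small $r>0$. For small $\eta$, the matrix $T(t_+)$ is hyperbolic on $[0,\pi/2-r]$, and Lemma~\ref{lem:slow}(b) gives the growth of $U_j$ there. On the remaining interval of length $r$, we apply Eq.~(\ref{eq:apr}) to the inverse product. Choosing $r$ small enough gives
\begin{equation}\label{eq:U}
|U_n|\ge e^{(G/2-\epsilon/5)/h},\qquad|U_j|\le e^{(G/2+\epsilon/5)/h}\quad(j\le n).
\end{equation}
The same bounds hold for $W_j$ with $j\ge n$. This proves the bound on $b$.

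Let $\partial$ be $\partial_E$ or $\partial_\Delta$, so that $c\le\partial t_+\le C$. Let $a_j$ be the first component of $U_j$. Differentiating the recursion gives
\[
U_{j+1}\wedge\partial U_{j+1}=(\det B_j)\,U_j\wedge\partial U_j-2(\partial t_+)a_j^2+O(h)|U_j|^2 .
\]
The second component of $U_j$ is $a_{j-1}+O(h)|U_j|$. Hence $\sum_{j<n}a_j^2$ is comparable to $\sum_{j\le n}|U_j|^2$. The initial term $U_0\wedge\partial U_0=O(1)$ is negligible. Summing, we find that $-U_n\wedge\partial U_n$ is comparable to $\sum_{j\le n}|U_j|^2$. The same recursion, read backward, shows that $+W_n\wedge\partial W_n$ is comparable to $\sum_{j\ge n}|W_j|^2$. Since $\partial\arg U=U\wedge\partial U/|U|^2$,
\begin{equation}\label{eq:dphi}
c\,\mathcal S\le-\partial\phi\le C\mathcal S,\qquad\mathcal S=\sum_{j\le n}\frac{|U_j|^2}{|U_n|^2}+\sum_{j\ge n}\frac{|W_j|^2}{|W_n|^2}.
\end{equation}
Together with Eq.~(\ref{eq:U}), this proves (iii).

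Finally, let $E=0$ and $\Delta\in I$. Then $0<t_+\le1-\eta/(8V)$ on an interval around $\pi/2$ that does not depend on $h$. There $T(t_+)$ is smoothly conjugate to a rotation, so each step changes the corresponding norm by a factor $1+O(h)$. A number of order $1/h$ of the $|U_j|$ are thus comparable to $|U_n|$. Equation~(\ref{eq:dphi}) gives (iv).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sub:D}

Choose $\delta>0$ with $6\delta<\min[c_1,\pi(\gamma-\gamma_*)]$, and set $\epsilon=\delta/6$. Take $\eta<\min(1,V)$ as in Lemma~\ref{lem:ret}, and let $h$ be small. Throughout, $\Delta\in I$. The choice of $\delta$ ensures that
\begin{equation}\label{eq:margin}
G-6\delta>\pi(2\gamma_c-\gamma)>\pi\gamma_c .
\end{equation}

\emph{Energies away from zero.} Let $E\in\Sigma$ and $|E|\ge\eta$. Then $\omega+|E|\ge V+\eta/2$, and $A(k)$ has a simple eigenvalue of largest modulus at every $k$. Lemma~\ref{lem:slow} gives
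\begin{equation}\label{eq:outer}
\pi\kappa_1=\int_0^\pi\arccosh\frac{\omega(k)+|E|}{V}\,dk+o(1).
\end{equation}
Since $\omega$ is $1$-Lipschitz in $\Delta$, we have $\omega+|E|\ge V\cosh p$. So $\pi\kappa_1\ge G-o(1)$, and these energies have $\lambda(E,\gamma)>0$ by Eqs.~(\ref{eq:onS}) and (\ref{eq:margin}). Such energies exist because $\|H\|\ge\sqrt2$ at $\gamma=0$. Hence $\gamma_{\rm ext}(\Delta)<\gamma$ on all of $I$.

\emph{Resonant values of $\Delta$.} Write $\phi_\pm=\phi(\pm E,\Delta)$ and $s_\pm=|\sin\phi_\pm|$. Call $\Delta$ \emph{resonant} if both $s_+$ and $s_-$ are below $e^{-\delta/h}$ at some $|E|\le2\eta$.

At such a point, $\phi_+$ and $\phi_-$ are within $2e^{-\delta/h}$ of $\pi j$ and $\pi l$ for some integers $j$ and $l$. Suppose that $(E,\Delta)$ and $(E',\Delta')$ belong to the same pair $(j,l)$, with $\Delta'>\Delta$. By Eq.~(\ref{eq:phi}), $\phi_+$ drops by at least $c(\Delta'-\Delta)$ between them if $E'\ge E$. If $E'\le E$, then $\phi_-$ does. Therefore $\Delta'-\Delta\le Ce^{-\delta/h}$. At most $Ce^{2\epsilon/h}$ pairs occur, so
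\begin{equation}\label{eq:meas}
\big|\{\Delta\in I\ \text{resonant}\}\big|\le Ce^{-4\epsilon/h}.
\end{equation}

\emph{Nonresonant values are localized.} Let $\Delta$ be nonresonant and $|E|\le2\eta$. The dual exponents are those of the matrices (\ref{eq:ret}), which occur once every $\pi/h$ steps on average. In particular, $\pi\kappa_1\le G+\delta$. We distinguish two cases.

(A) Both $s_\pm\ge e^{-2\delta/h}$. Take the second exterior power of the bracket in Eq.~(\ref{eq:ret}). One diagonal entry has modulus at least $ce^{-(4\delta+2\epsilon)/h}$. All other entries are $O(e^{(\epsilon-c_1)/h})$, which is exponentially smaller. A narrow cone around that axis is invariant, and
\begin{equation}\label{eq:caseA}
\pi(\kappa_1+\kappa_2)\ge2G-5\delta .
\end{equation}
Then $\pi\kappa_2\ge G-6\delta>\pi\gamma_c$, and $E\notin\Sigma$ by Eq.~(\ref{eq:onS}).

(B) For one sign $\sigma$, we have $s_{-\sigma}<e^{-2\delta/h}$. Nonresonance gives $s_\sigma\ge e^{-\delta/h}$. The entry $g_\sigma f(\sigma E,\Delta)$ has modulus at least $ce^{-(\delta+\epsilon)/h}$ and is exponentially larger than all other entries. A narrow cone around its axis is strictly invariant. So the cocycle is dominated and $\pi\kappa_1\ge G-2\delta$. The leading line lies in this cone for $k\in[0,h]$, and we may choose $e(k)$ with a positive component along the axis. By Lemma~\ref{lem:ret}(i), the step from $k=0$ to $k=h$ multiplies that component by a number of sign $\sigma$. Hence $\nu(E,\Delta)=\sigma$.

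Every $E\in\Sigma$ with $|E|\le2\eta$ is thus in case (B). With Eqs.~(\ref{eq:margin}) and (\ref{eq:outer}), we get $\min_\Sigma\kappa_1>2\gamma_c-\gamma$. The chain is localized at every nonresonant $\Delta\in I$.

\emph{The index alternates.} By Lemma~\ref{lem:ret}(iv), $\sin\phi(0,\Delta)$ has at least $c_*/\alpha+2$ zeros in $I$, for some $c_*>0$ independent of $\alpha$. By Eq.~(\ref{eq:phi}), they are at least $\pi e^{-\epsilon/h}$ apart. Discard the first and the last, and label the others $\Delta_1<\dots<\Delta_K$. By Eq.~(\ref{eq:meas}), there are nonresonant values $\Delta_j^-<\Delta_j<\Delta_j^+$ within $e^{-3\epsilon/h}$ of each $\Delta_j$.

Take $\Delta=\Delta_j^-$. At $E=0$, the common value $\phi_+=\phi_-$ lies above a multiple of $\pi$ by at most $e^{-2\epsilon/h}$. Nonresonance gives $s_\pm\ge e^{-\delta/h}$ there. Let $E$ increase from $0$ to $Ce^{-2\epsilon/h}$, with $C$ large. Then $\phi_+$ decreases through this multiple of $\pi$. Meanwhile $\phi_-$ increases by at most $Ce^{-\epsilon/h}$, so $s_-$ stays at least $e^{-\delta/h}$. Let $(E_1,E_2)$ be the first interval on which $s_+<e^{-2\delta/h}$. It lies inside the range just described. Case (A) holds on $[0,E_1]$ and at $E_2$.

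We claim that $(E_1,E_2)$ meets $\Sigma$. At the point of this interval where $s_+=0$, every entry of the exterior square of the bracket in Eq.~(\ref{eq:ret}) is $O(e^{(\epsilon-c_1)/h})$. So at that point
\[
\pi(\kappa_1+\kappa_2)\le2G-c_1+2\epsilon<2G-5\delta .
\]
At both endpoints, Eq.~(\ref{eq:caseA}) gives the opposite inequality. Thus $\kappa_1+\kappa_2=2\lambda(E,0)+2\gamma_c$ is not concave on $[E_1,E_2]$, and the claim follows from (F3).

It follows that $E_*\in(E_1,E_2)$, where case (B) holds with $\sigma=-$. Hence $\nu_*(\Delta_j^-)=-1$. At $\Delta_j^+$, the common phase starts just below the multiple of $\pi$. Now $\phi_-$ crosses it while $\phi_+$ moves away, and the same argument gives $\nu_*(\Delta_j^+)=+1$.

By Theorem~\ref{thm:index}(b), there is $\Delta_j^c\in(\Delta_j^-,\Delta_j^+)$ with $\gamma_{\rm loc}(\Delta_j^c)=\gamma_c$. There $\gamma_{\rm ext}<\gamma<\gamma_{\rm loc}$, so the chain is critical. All these inequalities are strict, and they persist on open intervals by continuity. This proves Theorem~\ref{thm:main}. \qed

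\subsection{Below the threshold}\label{sub:E}

For $\gamma>\gamma_c$, the chain is localized at every $\Delta$. We now show that $\gamma_*$ is the other end of the cascade. For $\Delta\ge V$, set
\begin{equation}
\Gamma(\Delta)=2\gamma_c-\frac1\pi\int_0^\pi\arccosh\frac{\omega(k)+\Delta-V}{V}\,dk .
\end{equation}
This function decreases strictly from $\Gamma(V)=\gamma_*$ to $-\infty$.

\begin{theorem}\label{thm:below}
Let $0\le\gamma<\gamma_*$, and let $\Delta_\gamma>V$ solve $\Gamma(\Delta_\gamma)=\gamma$. Fix $\epsilon>0$ and $\Delta_{\max}<\infty$. For all sufficiently small irrational $\alpha>0$, the chain is not localized for $0\le\Delta\le\Delta_\gamma-\epsilon$, and it is localized for $\Delta_\gamma+\epsilon\le\Delta\le\Delta_{\max}$.
\end{theorem}

\begin{proof}
Choose $\theta$ with $V\cos\theta=-\min(\Delta,V)$. The state $\psi_n=\cos(\pi n/2)e^{-hn^2}$ solves the Hermitian equation at energy $\max(0,\Delta-V)$, with relative error $O(\sqrt h)$. Hence $E_*\le\max(0,\Delta-V)+O(\sqrt h)$. Lemma~\ref{lem:slow}(a), applied to $A(k;E_*)$, then gives
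\[
\gamma_{\rm loc}(\Delta)\ge\Gamma(\max(\Delta,V))-o(1)
\]
uniformly for bounded $\Delta$. This proves the first assertion.

Without the quasiperiodic term, the chain has no spectrum in $(-\Delta,\Delta)$. So every $E\in\Sigma$ has $|E|\ge\Delta-V$. For $\Delta_\gamma\le\Delta\le\Delta_{\max}$, the matrix $A(k)$ therefore has a simple leading eigenvalue at all such $E$, and Eq.~(\ref{eq:outer}) holds uniformly. It gives $\gamma_{\rm loc}(\Delta)\le\Gamma(\Delta)+o(1)$, which proves the second assertion.
\end{proof}

\section{Summary}\label{sec:Sum}

In this work, we proved that the AAH model with a staggered potential has at least ${\rm const}/\alpha$ reentrant transitions between the localized and mobility edge phases at small frequency $\alpha$. The cascade occurs for $\gamma_*<\gamma<\gamma_c$, with $\gamma_*$ given by Eq.~(\ref{eq:gstar}). It is absent above this range and shrinks to a single transition point below it. Each reentrance that we constructed is forced by a change of a $\mathbb Z_2$ index, and it persists up to $\gamma_c$.

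References~\cite{HZ,Padhan,Chang} located a few transitions numerically, and Refs.~\cite{YT,Wang} established one and three returns in specially designed chains. Here the number is unbounded in one model with two sites per cell and uniform hopping. The alternation concerns the phase of the whole spectrum, and no arithmetic condition on $\alpha$ is needed. Our results also refine the view of Ref.~\cite{HZ} that these reentrances originate from non-Hermiticity. At small frequency, gain and loss are required for the cascade when $\gamma_*>0$, as at $V=1$, and are not required when $\gamma_*<0$.

The results have limits. The phases are defined by the Lyapunov exponent, and we have not proved completeness of localized eigenfunctions. The critical windows in $I$ have exponentially small total width, by Eq.~(\ref{eq:meas}). We have not estimated $\alpha_0$, so Theorem~\ref{thm:main} makes no claim at the golden mean frequency used in Ref.~\cite{HZ}, although Theorem~\ref{thm:index} applies there. In future work, it would be useful to evaluate $\nu_*$ at that frequency and to treat dimerized hopping. We also used only the level crossings at $E=0$. The other crossings suggest that the true count may be of order $\alpha^{-2}$, which we have not proved.

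\begin{thebibliography}{99}

\bibitem{Rev1} Y. Ashida, Z. Gong, and M. Ueda, Non-Hermitian physics, Adv. Phys. \textbf{69}, 249 (2020).

\bibitem{Rev2} E. J. Bergholtz, J. C. Budich, and F. K. Kunst, Exceptional topology of non-Hermitian systems, Rev. Mod. Phys. \textbf{93}, 015005 (2021).

\bibitem{Longhi} S. Longhi, Topological phase transition in non-Hermitian quasicrystals, Phys. Rev. Lett. \textbf{122}, 237601 (2019).

\bibitem{LZC} Y. Liu, Q. Zhou, and S. Chen, Localization transition, spectrum structure, and winding numbers for one-dimensional non-Hermitian quasicrystals, Phys. Rev. B \textbf{104}, 024201 (2021).

\bibitem{Roy} S. Roy, T. Mishra, B. Tanatar, and S. Basu, Reentrant localization transition in a quasiperiodic chain, Phys. Rev. Lett. \textbf{126}, 106803 (2021).

\bibitem{Padhan} A. Padhan, M. K. Giri, S. Mondal, and T. Mishra, Emergence of multiple localization transitions in a one-dimensional quasiperiodic lattice, Phys. Rev. B \textbf{105}, L220201 (2022).

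\bibitem{Goncalves} M. Gon\c{c}alves, B. Amorim, E. V. Castro, and P. Ribeiro, Renormalization-group theory of 1D quasiperiodic lattice models with commensurate approximants, arXiv:2206.13549.

\bibitem{HZ} W. Han and L. Zhou, Dimerization induced mobility edges and multiple reentrant localization transitions in non-Hermitian quasicrystals, arXiv:2111.08427.

\bibitem{Chang} P.-J. Chang, Q. Lu, W. Yang, D. Ruan, and G.-L. Long, Microscopic mechanism and control of reentrant localization, arXiv:2610.39961.

\bibitem{YT} T. Yildiz and B. Tanatar, Analytical treatment of reentrant localization via Lyapunov branch structure, arXiv:2611.18009.

\bibitem{Wang} X. Wang, P.-J. Chang, D. Ruan, and G.-L. Long, Critical--localized reentry under periodic spacer control, arXiv:2611.23796.

\bibitem{AJS} A. Avila, S. Jitomirskaya, and C. Sadel, Complex one-frequency cocycles, J. Eur. Math. Soc. \textbf{16}, 1915 (2014); numbering as in arXiv:1306.1605.

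\bibitem{Avila} A. Avila, Global theory of one-frequency Schr\"odinger operators, Acta Math. \textbf{215}, 1 (2015).

\bibitem{Johnson} R. A. Johnson, Exponential dichotomy, rotation number, and linear differential operators with bounded coefficients, J. Differential Equations \textbf{61}, 54 (1986).

\bibitem{GJYZ} L. Ge, S. Jitomirskaya, J. You, and Q. Zhou, Multiplicative Jensen's formula and quantitative global theory of one-frequency Schr\"odinger operators, Forum Math. Pi \textbf{14}, e1 (2026). For complex potentials in (F3), see Theorem 4.4 of arXiv:2306.16387.

\bibitem{AS} J. Avron and B. Simon, Almost periodic Schr\"odinger operators II. The integrated density of states, Duke Math. J. \textbf{50}, 369 (1983).

\bibitem{Neishtadt} A. I. Neishtadt, The separation of motions in systems with rapidly rotating phase, J. Appl. Math. Mech. \textbf{48}, 133 (1984).

\bibitem{Molinari} L. G. Molinari, Determinants of block tridiagonal matrices, Linear Algebra Appl. \textbf{429}, 2221 (2008).

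\bibitem{WWYZ} X. Wang, Z. Wang, J. You, and Q. Zhou, Winding number, density of states and acceleration, arXiv:2304.02486.

\bibitem{FK1} A. Fedotov and F. Klopp, Weakly resonant tunneling interactions for adiabatic quasi-periodic Schr\"odinger operators, arXiv:math-ph/0408006.

\bibitem{FK2} A. Fedotov and F. Klopp, Strong resonant tunneling, level repulsion and spectral type for one-dimensional adiabatic quasi-periodic Schr\"odinger operators, arXiv:math-ph/0502039.

\bibitem{HS} B. Helffer and J. Sj\"ostrand, Analyse semi-classique pour l'\'equation de Harper, M\'em. Soc. Math. France \textbf{34} (1988).

\end{thebibliography}

\end{document}
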